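\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rhprob}{Riemann-Hilbert Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\sr}{\mathsf r}
\newcommand{\sfl}{\mathsf l}
\newcommand{\Psix}{\mathrm P_{\mathrm{VI}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator*{\Res}{Res}

\title{Asymptotics and zeros of $q$-isomonodromic tau functions for $|q|=1$}
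\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading asymptotics of the tau function of a Fuchsian $q$-difference system, of any rank and degree at least two, when $q$ lies on the unit circle and is not a root of unity. This covers the $q$-difference sixth Painlev\'e equation ($q\Psix$) and the $q$-Garnier systems, and needs no Diophantine condition. The Lyapunov exponents of the system draw a tropical curve, which we treat as an electrical network. We show that the logarithm of the tau function is asymptotic to minus one half of an energy of this network, with the discrete times as input currents. It follows that the zero divisors of the tau function equidistribute. For $q\Psix$ we evaluate the limit in closed form on an explicit region.
\end{abstract}
\maketitle

\section{Introduction}

The tau function of an isomonodromic system vanishes exactly where the underlying Riemann-Hilbert problem (RHP) has no solution. Two basic questions about it are how large it is at large times, and where its zeros lie.

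For the equation $q\Psix$ of Jimbo and Sakai \cite{JS}, much is known when $|q|<1$. The asymptotics of its solutions were found by Mano \cite{Ma} and Roffelsen \cite{Ro}. Jimbo, Nagoya and Sakai \cite{JNS} gave a Fourier series for a tau function. Recently Desiraju and Roffelsen \cite{DR} constructed a tau function as a Widom constant, following \cite{CGL,Ga}. They characterised its zeros and expanded it at small times.

These results use that multiplication by $q$ drives the time to a boundary point, where the linear system splits into hypergeometric ones. When $|q|=1$, the time only rotates, and the local series have small divisors \cite{DV}. Yet this is the regime in which $q$-Painlev\'e tau functions arise from quantum curves \cite{BGT}. Pad\'e approximants of some explicit $q$-series have been analysed on the unit circle \cite{DL}, but we know of no asymptotic result in the literature for the general tau function there, even for $q\Psix$.

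In this paper we answer both questions to leading order for $|q|=1$, in every rank. In place of monodromy data, the answer involves the Lyapunov exponents of the system on all circles around the origin.

Two lines of earlier work are closest to ours. The first is Avila's global theory \cite{Av}, extended to arbitrary rank by Avila, Jitomirskaya and Sadel \cite{AJS}, by which these exponents are piecewise linear in the logarithm of the radius; see also \cite{GJYZ}. We use two theorems of \cite{AJS}. The second is the work of Berggren and Borodin \cite{BB}, where Kirchhoff's problem on a tropical curve describes the Aztec diamond with positive weights as the temperature tends to zero. Our systems have complex coefficients and no small parameter. The tropical curve is produced by the irrational rotation alone.

\subsection{Main results}
Fix $q$ with $|q|=1$, not a root of unity, and integers $N,d\ge2$. Put $m=Nd$ and consider the $N\times N$ system
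\[
Y(qz)=A(z)Y(z),\qquad A(z)=A_0+A_1z+\dots+A_dz^d .
\]
We call $A$ \emph{admissible} if the eigenvalues $\alpha_k$ of $A_0$, the eigenvalues $\beta_k$ of $A_d$ and the zeros $a_i$ of $\det A(z)$ can be ordered so that
\[
|\alpha_1|>\dots>|\alpha_N|>0,\qquad |\beta_1|>\dots>|\beta_N|>0,\qquad |a_1|<\dots<|a_m| .
\]
Admissible matrices form an open set $\mathcal A$ of full measure. The case $N=2$ gives the $q$-Garnier systems \cite{Sa}, and $N=d=2$ gives $q\Psix$. For $n\geq0$ we write
\[
A^{[n]}(z)=A(q^{n-1}z)\cdots A(qz)A(z),\qquad A^{[-n]}(z)=A^{[n]}(q^{-n}z)^{-1}.
\]

The discrete times form the lattice $\Lambda=\{\lambda\in\Z^m:\sum\lambda_i=0\}$. The Schlesinger transformation $A\mapsto A_\lambda$ is the rational gauge transformation that moves each $a_i$ to $q^{-\lambda_i}a_i$, see RHP \ref{rhp}. To define its tau function, factorise $\Res_{z=a_i}A(z)^{-1}=\sr_i\sfl_i$ into a column and a row, and put
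\[
\sr_{i,k}=A^{[k]}(q^{-k}a_i)^{-1}\sr_i,\qquad \sfl_{j,k}=\sfl_jA^{[k]}(qa_j)^{-1}\qquad(k\ge0).
\]
Then
\begin{equation}\label{eq:tau}
\tau(\lambda)=\det\left[\frac{\sfl_{j,k'}\,\sr_{i,k}}{q^{k'+1}a_j-q^{-k}a_i}\right],
\end{equation}
with rows $(j,k')$, $0\le k'<-\lambda_j$, and columns $(i,k)$, $0\le k<\lambda_i$. This is a determinantal form of the discrete isomonodromic tau function, compare \cite{AB}. It vanishes exactly when $A_\lambda$ does not exist. Rescaling the $\sr_i$ changes $\log|\tau(\lambda)|$ only by a linear function of $\lambda$.

Let $L_1(s)\ge\dots\ge L_N(s)$ be the Lyapunov exponents on the circle $|z|=e^s$, so that
\[
L^k(s):=L_1(s)+\dots+L_k(s)=\lim_{n\to\infty}\frac1n\int_0^1\log\big\|{\textstyle\bigwedge^k}A^{[n]}(e^{s+2\pi i\vartheta})\big\|\,d\vartheta .
\]
By Lemma \ref{lem:tropical}, the function
\begin{equation}\label{eq:R}
R_A(s,h)=\sum_{k=1}^N\max\{h,L_k(s)\}=\max_{0\le k\le N}\{(N-k)h+L^k(s)\}
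\end{equation}
is a maximum of finitely many affine functions with integer gradients. We call its corner locus $\Gamma(A)\subset\R^2$ the \emph{Lyapunov curve}. It consists of the graphs of the $L_k$ and some vertical edges. An edge $e$ has a lattice length $|e|$, and a weight $w_e$ equal to the lattice length of the jump of $\nabla R_A$ across it. For each $i$, an unbounded edge runs straight down from the vertex
\[
x_i=(s_i,h_i),\qquad s_i=\log|a_i|,\quad h_i=L_N(s_i).
\]
Give each bounded edge the resistance $|e|/w_e$. For $\lambda\in\Lambda\otimes\R$, define the quadratic form
\begin{equation}\label{eq:E}
E_A(\lambda)=\min_J\sum_{e}\frac{|e|}{w_e}J_e^2+\sum_{i=1}^m h_i\lambda_i^2 .
\end{equation}
Here $J$ runs over the flows on the bounded edges for which the current $\lambda_i$ enters at $x_i$. For $\lambda=e_i-e_j$, the minimum is the effective resistance between $x_i$ and $x_j$.

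Our first result concerns an individual system. As usual for Painlev\'e asymptotics, equality holds away from the poles of the solution.

\begin{theorem}\label{thm:point}
Let $A$ be admissible and suppose that all vertices of $\Gamma(A)$ are trivalent. Then, as $\lambda\to\infty$ in $\Lambda$,
\[
\log|\tau(\lambda)|\le-\tfrac12E_A(\lambda)+o(|\lambda|^2).
\]
Equality holds along every sequence on which $A_\lambda$ exists and is bounded up to constant conjugation.
\end{theorem}

When $A$ varies, both conditions can be dropped. We choose the $\sr_i$ locally holomorphic in $A$.

\begin{theorem}\label{thm:L1}
The form $E_A$ depends continuously on $A\in\mathcal A$. If $\lambda^{(n)}\in\Lambda$ and $\lambda^{(n)}/n\to\lambda$, then
\[
\frac1{n^2}\log|\tau(\lambda^{(n)})|\longrightarrow-\tfrac12E_A(\lambda)\qquad\text{in }L^1_{\rm loc}(\mathcal A).
\]
Moreover, the left-hand side is at most $-\frac12E_A(\lambda)+o(1)$, locally uniformly on $\mathcal A$.
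\end{theorem}

This determines the distribution of the systems for which the RHP is not solvable at a large time.

\begin{theorem}\label{thm:zeros}
In the setting of Theorem \ref{thm:L1}, the currents of integration over the zero divisors satisfy
\[
\frac1{n^2}\big[\tau(\lambda^{(n)})=0\big]\longrightarrow-\frac{i}{2\pi}\,\partial\bar\partial E_A(\lambda)\qquad\text{weakly on }\mathcal A .
\]
\end{theorem}

For $q\Psix$ we use the normalisation of \cite{DR}. Thus $A_0$ and $A_2$ have eigenvalues $t\kappa_0^{\pm1}$ and $\kappa_\infty^{\pm1}$, and $\det A$ has zeros $t\kappa_t^{\pm1}$ and $\kappa_1^{\pm1}$. Let $\lambda$ equal $-1$ on the first pair of zeros and $+1$ on the second. Then $q^{2n}A_{n\lambda}(q^{-n}z)$ is conjugate to the Lax matrix at time $q^{2n}t$, and we write $\tau_n=\tau(n\lambda)$. The number
\[
G=\min_{s\in\R}\,(L_1(s)-s)
\]
is constant along this orbit.

\begin{theorem}\label{thm:PVI}
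The function $n^{-2}\log|\tau_n|$ converges in $L^1_{\rm loc}$, jointly in the admissible parameters and initial values of $q\Psix$. On the region $G>\max\{\log|\alpha_1/a_1|,\log|\beta_1a_4|\}$ its limit is
\begin{equation}\label{eq:PVI}
2G+\frac{(\log|t|)^2}{2G-\log|t|}-3\log|t|-\sum_{\epsilon,\epsilon'=\pm1}\Big|\log\big|t\kappa_t^{\epsilon}\kappa_1^{\epsilon'}\big|\Big| .
\end{equation}
\end{theorem}

\begin{remark}
If all four numbers $|t\kappa_t^{\pm1}\kappa_1^{\pm1}|$ are less than one, then \eqref{eq:PVI} equals
\[
\frac{4G^2}{2G-\log|t|}=\max_{k\in\R}\big(4kG-k^2(2G-\log|t|)\big).
\]
One gets the same expression by formally keeping the largest term in the Fourier series of \cite{JNS}, with $G=|\log|q^\sigma||$. This heuristic plays no part in the proofs.
\end{remark}

\subsection{Overview of the paper}
Section \ref{sec:setup} introduces the RHP and the Lyapunov curve. In Section \ref{sec:potential}, the core of the paper, we show that vector functions with prescribed poles define subharmonic functions on this curve. In Section \ref{sec:widom} we split off a Widom constant from $\tau$ and prove Theorem \ref{thm:point}. Section \ref{sec:measure} provides an auxiliary invariant measure, which we use in Section \ref{sec:proofs} to prove Theorems \ref{thm:L1}, \ref{thm:zeros} and \ref{thm:PVI}.

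\section{Setup: the RHP and the Lyapunov curve}\label{sec:setup}

\subsection{Notation}
For $\nu\in\Z^m$ we put $|\nu|=\sum|\nu_i|$, and $\mathbf 1=(1,\dots,1)$. Let $\cC_i$ be the circle $|z|=|a_i|$. ``Along $\cC_i$'' means in a neighbourhood of it. We write $\|f\|_s$ for the $L^2$ norm on $|z|=e^s$ with normalised arc length.

Fix $\rho>\max\{1,|a_m|\}$. The space of $\C^N$-valued $L^2$ functions on $|z|=\rho$, with norm $\|\cdot\|$, splits as $\cH_+\oplus\cH_-$ into non-negative and negative powers of $z$. The projections are $\Pi_\pm$. We use the operator
\[
(Sf)(z)=A(z)^{-1}f(qz),\qquad (S^jf)(z)=A^{[j]}(z)^{-1}f(q^jz)\quad(j\in\Z).
\]

\subsection{The Riemann-Hilbert problem}

\begin{rhprob}\label{rhp}
For $\nu\in\Z^m$, find a rational matrix function $U(z)$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $U$ is holomorphic and invertible on $\C\setminus\bigcup_i\cC_i$;
\item $A^{[\nu_i]}U$ is holomorphic and invertible along $\cC_i$, for each $i$;
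\item $U(\infty)=I$.
\end{enumerate}
\end{rhprob}

We call a solution of (i) and (ii) a \emph{frame} for $\nu$. Frames always exist, because algebraic vector bundles on the affine line are trivial. If $\nu=\lambda\in\Lambda$ and (iii) holds too, we set
\[
A_\lambda(z)=U(qz)^{-1}A(z)U(z).
\]
Along $\cC_i$ this differs from $A(q^{\lambda_i}z)$ by a holomorphic gauge transformation. So $A_\lambda$ is an admissible polynomial of degree $d$, with the same $\alpha_k$ and $\beta_k$.

For a frame $U$, put $W(\nu)=U\cH_+$. This is the space of $f$ that extend meromorphically to the disc, holomorphically off the circles, with $A^{[\nu_i]}f$ holomorphic along $\cC_i$. It increases with $\nu$, and
\[
W(0)=\cH_+,\qquad SW(\nu)=W(\nu+\mathbf 1).
\]
The subspace $W(\nu-e_i)$ is the kernel of the nonzero functional
\begin{equation}\label{eq:gamma}
\gamma_{i,\nu}:W(\nu)\to\C,\qquad \gamma_{i,\nu}(f)=\sfl_i\,(A^{[\nu_i]}f)(q^{1-\nu_i}a_i).
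\end{equation}

For $\lambda\in\Lambda$, let $\lambda^+$ be its positive part. Put $f_{i,k}(z)=\sr_{i,k}/(z-q^{-k}a_i)\in\cH_-$. Since $A(a_i)\sr_i=0$, $\sfl_iA(a_i)=0$ and $\sfl_iA'(a_i)\sr_i=1$, we have $f_{i,k}\in W((k+1)e_i)$ and
\begin{equation}\label{eq:unit}
|\gamma_{i,\nu}(f_{i,k})|=1\qquad(\nu\ge0,\ \nu_i=k+1).
\end{equation}
Hence $W(\lambda^+)=\cH_+\oplus\mathcal Y$, where $\mathcal Y$ is spanned by the $f_{i,k}$ with $k<\lambda_i$. For $\nu_j=-k'\leq 0$, the functional $\gamma_{j,\nu}$ is $f\mapsto\sfl_{j,k'}f(q^{k'+1}a_j)$. Thus the matrix in \eqref{eq:tau} evaluates, on a basis of $\mathcal Y$, the functionals that cut out $W(\lambda)$ in $W(\lambda^+)$.

It follows that $\tau(\lambda)\ne0$ if and only if $W(\lambda)\cap\cH_-=0$. The partial indices of a frame for $\lambda$ add up to zero. By Birkhoff factorisation, $\tau(\lambda)\neq0$ is therefore equivalent to solvability of RHP \ref{rhp}.

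The \emph{dual system} is $A^\vee(z)=A(z/q)^{T}$ with step $q^{-1}$. It is admissible, with zeros $qa_i$, and we take $\sfl_i^\vee=q\,\sr_i^T$. It satisfies $(A^\vee)^{[n]}(z)=A^{[n]}(q^{-n}z)^T$, so it has the same Lyapunov exponents as $A$.

\begin{lemma}\label{lem:dual}
For all $i$ and $\nu$ we have $\|\gamma_{i,\nu}\|\,\|\gamma^\vee_{i,e_i-\nu}\|\ge\rho$.
\end{lemma}

\begin{proof}
Use the pairing $(f^\vee,f)=\frac1{2\pi i}\oint_{|z|=\rho}(f^\vee)^Tf\,dz$. If $U$ is a frame for $\nu$, then $(U^T)^{-1}$ is a dual frame for $-\nu$. So the annihilator of $W(\nu)$ is $W^\vee(-\nu)$.

Choose $f^\vee$ with $(f^\vee,\cdot)=\gamma_{i,\nu}$ on $W(\nu)$ and $\rho\|f^\vee\|=\|\gamma_{i,\nu}\|$. Then $f^\vee\in W^\vee(e_i-\nu)$. For $f\in W(\nu)$, the integrand is holomorphic off $\cC_i$. Along $\cC_i$ it equals
\[
\big((f^\vee)^T(A^{[\nu_i-1]})^{-1}\big)\cdot A(q^{\nu_i-1}z)^{-1}\cdot\big(A^{[\nu_i]}f\big),
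\]
with holomorphic outer factors. Its only residue gives $(f^\vee,f)=q^{-\nu_i}\gamma^\vee_{i,e_i-\nu}(f^\vee)\gamma_{i,\nu}(f)$. Hence $|\gamma^\vee_{i,e_i-\nu}(f^\vee)|=1$, which proves the lemma.
\end{proof}

\subsection{The Lyapunov curve}
We quote two results on analytic matrix cocycles over a circle rotation. Both allow singular matrices.
\begin{enumerate}[label=(\Alph*)]
\item The Lyapunov exponents are jointly continuous in the rotation and the cocycle at every irrational rotation \cite[Theorem 1.5]{AJS}.
\item Suppose that the rotation is irrational, $L_k(s_0)>L_{k+1}(s_0)$, and $L^k$ is affine near $s_0$. Then near $|z|=e^{s_0}$ there is a holomorphic, invariant, dominated splitting $\C^N=E^+\oplus E^-$ with $\dim E^+=k$ \cite[Theorem 1.2 and \S3]{AJS}.
\end{enumerate}
The splitting in (B) is unique. The matrix $A$ is injective on $E^+$, and the exponents on $E^+$ are $L_1,\dots,L_k$.

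Let $\Delta$ be the set of lattice points of the triangle with corners $(0,0)$, $(m,0)$, $(0,N)$. If $\zeta$ is a primitive $\ell$-th root of unity, then $M(z)=A(\zeta^{\ell-1}z)\cdots A(z)$ satisfies $M(\zeta z)A(z)=A(z)M(z)$. Therefore
\begin{equation}\label{eq:chi}
\chi(u,v):=\det(v-M(z))=\sum_{\mu\in\Delta}H_\mu u^{\mu_1}v^{\mu_2},\qquad u=z^\ell .
\end{equation}
The terms of $\chi$ on the three sides of $\Delta$ give polynomials with roots $a_i^\ell$, $\alpha_k^\ell$ and $\beta_k^\ell$. Put
\[
R^\ell(x)=\max_{\mu\in\Delta}\big(\ell^{-1}\log|H_\mu|+\mu\cdot x\big),\qquad c^\ell_\mu=\inf_{x\in\R^2}\,(R^\ell(x)-\mu\cdot x).
\]

\begin{lemma}\label{lem:tropical}
As $\zeta\to q$, the vector $c^\ell$ converges to a vector $c=c(A)\in\R^\Delta$. It is continuous in $A$, and
\begin{equation}\label{eq:c}
R_A(x)=\max_{\mu\in\Delta}\,(c_\mu+\mu\cdot x),\qquad c_\mu=\inf_x\,(R_A(x)-\mu\cdot x).
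\end{equation}
\end{lemma}

\begin{proof}
For a nonzero polynomial of bounded degree, the logarithm of its modulus on a circle differs from that of its largest term by $O(1)$ in $L^1$. Let $v_k(z)$ be the eigenvalues of $M(z)$, in order of decreasing modulus. Apply this fact first in $v$, with Jensen's formula, and then to the coefficients of $\chi$ as polynomials in $u$. On $|z|=e^s$ we obtain
\[
\sup_h\Big|\sum_k\max\{\ell h,\log|v_k(z)|\}-\ell R^\ell(s,h)\Big|\le\eta(z),
\]
where the mean of $\eta$ is bounded in terms of $N$ and $d$.

Subtract $(N-k)\ell h$, take the infimum over $h$, and average over $z$. The mean of $\ell^{-1}\log|v_1\cdots v_k|$ is the sum $L^k_\zeta(s)$ of the top $k$ exponents for the rotation $\zeta$. Hence
\[
L^k_\zeta(s)=\inf_h\,\{R^\ell(s,h)-(N-k)h\}+O(1/\ell).
\]
Since $R^\ell(s,\cdot)$ is convex with integer slopes, this gives $R^\ell=\max_k\{(N-k)h+L_\zeta^k(s)\}+O(1/\ell)$. By (A), $R^\ell\to R_A$ pointwise.

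The vectors $c^\ell$ are bounded above by $R^\ell(0)$. They are bounded below because they are concave in $\mu$, with values independent of $\ell$ at the corners. Each limit point is the restriction to $\Delta$ of a concave function and satisfies the first identity in \eqref{eq:c}. It therefore satisfies the second, and is unique. The same compactness argument and (A) give continuity in $A$.
\end{proof}

Thus $\Gamma=\Gamma(A)$ is a plane tropical curve, dual to a subdivision of $\Delta$. It is connected, and at each vertex the outgoing primitive vectors, multiplied by the weights, add up to zero. We also have $c(A_\lambda)=c(A)$, since the two cocycles are conjugate on all but finitely many circles. We call the components of $\R^2\setminus\Gamma$ \emph{faces}, and the unbounded edges \emph{legs}. Edges are taken to be closed.

\begin{lemma}\label{lem:split}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
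\item Let $\Omega$ be a face, and $I_\Omega$ its projection to the $s$-axis. On the annulus $\log|z|\in I_\Omega$ there is a holomorphic projector $P_\Omega(z)$ that commutes with $S$, and $A$ is injective on its range. For each $(s,h)\in\Omega$ there are $C,\delta>0$ such that, for $j\ge0$,
\begin{equation}\label{eq:dich}
\|S^jP_\Omega f\|_s\le Ce^{-j(h+\delta)}\|f\|_s,\qquad \|S^{-j}(1-P_\Omega)f\|_s\le Ce^{j(h-\delta)}\|f\|_s .
\end{equation}
\item Let $A_d=\diag(\beta_k)$. On a disc $|z|\ge\rho_0$ around infinity there is a holomorphic $\Phi$, with $\Phi(\infty)=I$ and $\|\Phi-I\|\le\frac12$, such that $\Phi(qz)^{-1}A(z)\Phi(z)$ is diagonal. The radius $\rho_0$ depends only on $A_d$ and a bound for $A$. The same holds at $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\Omega$ we have $\partial_hR_A=N-k$ for some $k$. By \eqref{eq:R}, $L_k(s)>h>L_{k+1}(s)$ there, and $L^k$ is affine on $I_\Omega$. If $0<k<N$, take the projector onto $E^+$ along $E^-$ from (B). If $k=0$, take $0$. If $k=N$, take $I$; here $I_\Omega$ contains no $s_i$, because
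\begin{equation}\label{eq:jensen}
L^N(s)=\log|\det A_d|+\sum_i\max\{s,s_i\}.
\end{equation}
The bounds hold because, over an irrational rotation, the top exponent of a continuous cocycle bounds its growth rate uniformly \cite{Fu}.

(b) Apply the implicit function theorem to the off-diagonal part of $\Phi$. The linearised operator sends the entry $X_{ab}(z)$ to $\beta_aX_{ab}(z)-\beta_bX_{ab}(qz)$. It is invertible in the supremum norm since $|\beta_a|\ne|\beta_b|$.
\end{proof}

By (b) and \eqref{eq:jensen}, $\Gamma$ has $N$ left legs $h=\log|\alpha_k|$, $N$ right legs $h=\log|\beta_k|+ds$, and $m$ vertical legs $s=s_i$, all of weight one. Near $0$ and $\infty$, the projectors $P_\Omega$ have the form $\Phi\diag(1,\dots,1,0,\dots,0)\Phi^{-1}$. On the boundary of $\Delta$,
\begin{equation}\label{eq:boundary}
c_{(0,N-k)}=\log|\alpha_1\cdots\alpha_k|,\quad c_{(dk,N-k)}=\log|\beta_1\cdots\beta_k|,\quad c_{(k,0)}=\log|\det A_d|+\sum_{i>k}s_i .
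\end{equation}

\section{Subharmonic functions on the Lyapunov curve}\label{sec:potential}

In this section and the next, $\Gamma$ is trivalent and all its vertices lie to the left of $s=\log\rho$. Let $\Gamma_\rho$ consist of the bounded edges and the right legs cut at $s=\log\rho$.

Ground the $N$ cut points and feed in the current $\nu_i$ at $x_i$, for any $\nu\in\R^m$. The resulting potential $V^\nu$ is affine on edges and zero at the cut points. At each vertex $x$ it satisfies
\begin{equation}\label{eq:kirchhoff}
\sum_{e\subset\Gamma_\rho,\ e\ni x}w_e\,\partial_eV^\nu(x)=-\sum_{i:\,x_i=x}\nu_i ,
\end{equation}
where $\partial_e$ is the derivative along the outgoing primitive vector. Put
\[
E^\rho(\nu)=\sum_i\nu_iV^\nu(x_i)+\sum_ih_i\nu_i^2,\qquad\text{so that}\qquad \tfrac12\partial_iE^\rho(\nu)=V^\nu(x_i)+h_i\nu_i .
\]
The aim of this section is the following estimate.

\begin{proposition}\label{prop:gamma}
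As $\nu\to\infty$ in $\Z^m$, we have $\log\|\gamma_{i,\nu}\|=\frac12\partial_iE^\rho(\nu)+o(|\nu|)$.
\end{proposition}

\subsection{An equation on the square lattice}
Identify an array $\psi:\Z^2\to\C^N$ with the formal series $\psi_j(z)=\sum_k\psi(k,j)z^k$, $j\in\Z$, and put $(K\psi)_j=S^{-1}\psi_{j+1}-\psi_j$. Explicitly,
\[
(K\psi)(p)=q^{-p_1}\sum_{k=0}^dA_k\psi(p_1-k,p_2+1)-\psi(p).
\]

\begin{lemma}\label{lem:contract}
Let $y$ lie in a face. There are $C,\delta>0$ such that, whenever $K\psi=0$, $p\in\Z^2$ and $r\geq0$,
\[
|\psi(p)|e^{p\cdot y}\le Ce^{-\delta r}\max_{\|p'-p\|_\infty\le r}|\psi(p')|e^{p'\cdot y}.
\]
\end{lemma}

\begin{proof}
Let $y=(s,h)\in\Omega$, and use the norm $\|\psi\|_y^2=\sum_p|\psi(p)|^2e^{2p\cdot y}=\sum_je^{2jh}\|\psi_j\|_s^2$. For a finitely supported array,
\[
\psi_j=\sum_{k\ge1}S^kP_\Omega(K\psi)_{j-k}-\sum_{k\ge0}S^{-k}(1-P_\Omega)(K\psi)_{j+k}.
\]
So \eqref{eq:dich} gives $\|\psi\|_y\le C\|K\psi\|_y$.

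Now let $K\psi=0$, and let $\psi^r$ be the restriction of $\psi$ to the box of radius $r$ around $p$. The array $K\psi^r=-K(\psi-\psi^r)$ vanishes outside the box of radius $r+d$. It therefore involves only the values of $\psi^{r+2d}-\psi^r$. Hence
\[
\|\psi^r\|_y^2\le C\big(\|\psi^{r+2d}\|_y^2-\|\psi^r\|_y^2\big).
\]
Thus $\|\psi^r\|_y\le\theta\|\psi^{r+2d}\|_y$ with a fixed $\theta<1$, and iteration proves the lemma.
\end{proof}

Let $f\in W(\nu)$. For every face, $P_\Omega f$ is holomorphic on the part of its annulus inside $|z|<\rho$. Indeed, along $\cC_i$ the function $A^{[\nu_i]}P_\Omega f$ is holomorphic, and $A^{[\nu_i]}$ is holomorphic and injective on the range of $P_\Omega$. Define
\[
F_\Omega(p)=\text{the Laurent coefficient of }z^{p_1}\text{ in }S^{p_2}P_\Omega f .
\]
For an edge $e$ between faces $\Omega$ and $\Omega'$, put $F_e=\pm(F_\Omega-F_{\Omega'})$. Then $KF_e=0$. At each vertex, with suitable signs,
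\begin{equation}\label{eq:cocycle}
F_{e_1}+F_{e_2}+F_{e_3}=0 .
\end{equation}

\subsection{Limit potentials}
Take a sequence $f_n\in W(\nu^{(n)})$, indexed by an infinite set of positive integers, with
\[
\|f_n\|\le1,\qquad|\nu^{(n)}|\le n,\qquad\nu^{(n)}/n\to\nu .
\]
Let $F^n_e$ be the corresponding arrays. As in the theory of viscosity solutions \cite{BP}, form the upper semicontinuous functions
\[
\varphi_e(\xi)=\limsup_{n\to\infty,\ p/n\to\xi}\frac1n\log|F^n_e(p)|\qquad(\xi\in\R^2).
\]
On the part of $e$ with $s\le\log\rho$, define
\[
V_e(x)=\sup_{\xi\in\R^2}\,\big(\varphi_e(\xi)+\xi\cdot x\big).
\]

\begin{lemma}\label{lem:edges}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item Either $V_e\equiv-\infty$, or $V_e$ is finite, convex and continuous.
\item At the cut point of a right leg, $V_e\le0$.
\item A finite $V_e$ has outgoing slope at most $0$ on a left leg, and at most $\nu_i$ on the $i$-th vertical leg.
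\item If $y$ lies in a face, then $\varphi_e(\xi)+\xi\cdot y$ has no finite local maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi_n(z)=\prod_i\prod_{0\le k<\nu_i^{(n)}}(z-q^{-k}a_i)$, so that $\pi_nf_n\in\cH_+$. Fix $s\le\log\rho$ different from all $s_i$. By equidistribution of the powers of $q$, uniformly on $|z|=e^s$,
\[
n^{-1}\log|\pi_n(z)|\to\sum_i\max\{\nu_i,0\}\max\{s,s_i\}.
\]
Hence $\|f_n\|_s\le e^{Cn+o(n)}$, with $C$ independent of $s$.

Let $y=(s,h)\in\Omega$. By \eqref{eq:dich}, for $p_2\ge0$ the coefficient $F^n_\Omega(p)$ is $O(\|f_n\|_se^{-p\cdot y})$. For $p_2<0$ it equals, up to an error of the same size, the coefficient of $z^{p_1}$ in $S^{p_2}f_n$ on $|z|=e^s$. Call this the main term.

Take such points $y\in\Omega$ and $y'\in\Omega'$ near $x\in e$. For $-n\le p_2<0$ the main term is at most $e^{Cn}\|f_n\|_se^{-p\cdot y}$, with $C$ locally uniform in $y$. For $p_2<-n$ we have $S^{p_2}f_n\in\cH_+$, so the main terms for $y$ and $y'$ cancel in $F_e^n$. Letting $n\to\infty$ and then $y,y'\to x$, we get
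\begin{equation}\label{eq:apriori}
\varphi_e(\xi)+\xi\cdot x\le C(x)\qquad(\xi\in\R^2).
\end{equation}
So $V_e<\infty$. As a supremum of affine functions on an interval, it is continuous or identically $-\infty$.

(b) Take both $y$ and $y'$ on the line $s=\log\rho$. The main terms then cancel for all $p_2<0$. Since $\|f_n\|\le1$, \eqref{eq:apriori} holds with $C(x)=0$.

(c) The projectors of the faces next to a left leg are holomorphic at $z=0$. So $F^n_e(p)=0$ for $p_1<0$, and $\varphi_e(\xi)=-\infty$ for $\xi_1<0$. The faces next to the $i$-th vertical leg have $P_\Omega=I$, so
\begin{equation}\label{eq:residue}
F_e^n(p)=\pm\sum_{z\in\cC_i}\Res\, z^{-p_1-1}S^{p_2}f_n .
\end{equation}
This vanishes for $p_2\le-\nu_i^{(n)}$, so $\varphi_e(\xi)=-\infty$ for $\xi_2<-\nu_i$. Both slope bounds now follow from the definition of $V_e$.

(d) Apply Lemma \ref{lem:contract} with $r=\varepsilon n$. In the limit, the value of the function at any point is at least $\delta\varepsilon$ below its maximum over the surrounding box of radius $\varepsilon$.
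\end{proof}

\subsection{Kirchhoff's inequality}
The key step is a Phragm\'en-Lindel\"of argument on the lattice.

\begin{lemma}\label{lem:vertex}
Either all $V_e$ are identically $-\infty$, or they glue to a finite continuous function $V$ with $\sum_{e\ni x}w_e\partial_eV(x)\ge0$ at every vertex $x$. The sum includes the legs.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ meet at $x$. Let $y_k$ be $\varepsilon w_{e_k}$ times the outgoing primitive vector of $e_k$, with $\varepsilon>0$ small. Then $y_1+y_2+y_3=0$. We claim that
\begin{equation}\label{eq:mean}
V_{e_1}(x)\le\frac13\sum_{k=1}^3V_{e_k}(x+y_k).
\end{equation}

Choose real numbers $t_k>V_{e_k}(x+y_k)$, with mean $\bar t$. Put
\[
\phi_k(\xi)=\varphi_{e_k}(\xi)+\xi\cdot x-\bar t,\qquad b_k(\xi)=t_k-\bar t-\xi\cdot y_k .
\]
Then $\phi_k\le b_k$ and $b_1+b_2+b_3=0$. By \eqref{eq:apriori}, $\phi_1$ is bounded above. By \eqref{eq:cocycle}, $\phi_1\le\max\{\phi_2,\phi_3\}$. Therefore
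\[
\phi_1\le\min\{b_1,\max\{b_2,b_3\}\}.
\]
So $\phi_1\le0$ outside the two open sectors $\{b_1,b_2>0\}$ and $\{b_1,b_3>0\}$. This includes their boundaries, since $b_1+b_2+b_3=0$.

Consider the first sector, and the function $\phi_1-\eta(b_1+b_2)$ for small $\eta>0$. It is upper semicontinuous, non-positive on the boundary, and tends to $-\infty$ at infinity in the sector. If it were positive somewhere in the sector, it would have an interior maximum. But up to a constant it equals $\varphi_{e_1}(\xi)+\xi\cdot y$, where $y=x+\eta(y_1+y_2)$ lies in the face between $e_1$ and $e_2$. This contradicts Lemma \ref{lem:edges}(d). Letting $\eta\to0$ gives $\phi_1\le0$ in the first sector. The second is treated in the same way. Thus $V_{e_1}(x)\le\bar t$, which proves \eqref{eq:mean}.

The same bound holds for $V_{e_2}(x)$ and $V_{e_3}(x)$. If one of the three functions is $-\infty$, then all three are, and this spreads over the connected graph $\Gamma$. Otherwise let $\varepsilon\to0$. Each of the three values at $x$ is at most their mean, so they agree. The first-order term of \eqref{eq:mean} is then the inequality for the slopes.
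\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
For the upper bound, it suffices to show that every sequence $f_n$ as above satisfies
\begin{equation}\label{eq:upper}
\limsup_{n}n^{-1}\log|\gamma_{i,\nu^{(n)}}(f_n)|\le V^\nu(x_i)+h_i\nu_i .
\end{equation}

Suppose $V$ is finite. The function $V-V^\nu$ is convex on the edges of $\Gamma_\rho$ and non-positive at the cut points. By Lemma \ref{lem:vertex}, Lemma \ref{lem:edges}(c) and \eqref{eq:kirchhoff}, its weighted outgoing slopes in $\Gamma_\rho$ have non-negative sum at each vertex. If it attains its maximum at a vertex, all these slopes vanish, and convexity makes it constant on the adjacent edges. So the maximum is attained at a cut point, and $V\le V^\nu$. This also holds when $V\equiv-\infty$.

The only pole of $S^{1-\nu^{(n)}_i}f_n$ on $\cC_i$ is at $a_i$, with residue $\gamma_{i,\nu^{(n)}}(f_n)\,\sr_i$. By \eqref{eq:residue}, the left-hand side of \eqref{eq:upper} is at most $\varphi_e(0,-\nu_i)$, where $e$ is the $i$-th vertical leg. By the definition of $V_e$, this is at most $V(x_i)+h_i\nu_i$, proving \eqref{eq:upper}.

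The dual system has the same curve, so the upper bound applies to it. It gives
\[
\log\|\gamma^\vee_{i,e_i-\nu}\|\le-\tfrac12\partial_iE^\rho(\nu)+o(|\nu|).
\]
The lower bound now follows from Lemma \ref{lem:dual}.
\end{proof}

\section{The tau function and a Widom constant}\label{sec:widom}

\subsection{Factorisation of the tau function}
If $\tau(\lambda)\ne0$, then $W(\lambda)$ is the graph of a finite-rank operator $Z:\cH_+\to\mathcal Y\subset\cH_-$, as in \cite{SW}. Put
\[
\tau_W(\lambda,\rho)=\det(1+Z^*Z)^{-1}\in(0,1].
\]
This is the Widom constant $\det(T_{J^{-1}}T_J)$ of the unitary loop $J$ with $W(\lambda)=J\cH_+$. We only need its definition.

\begin{proposition}\label{prop:factor}
For fixed $\rho$, as $\lambda\to\infty$ with $\tau(\lambda)\ne0$,
\[
\log|\tau(\lambda)|=-\tfrac12E^\rho(\lambda)+\tfrac12\log\tau_W(\lambda,\rho)+o(|\lambda|^2).
\]
\end{proposition}

\begin{proof}
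Go from $0$ up to $\lambda^+$ by steps $\nu-e_i\to\nu$, and then down to $\lambda$ by steps $\nu\to\nu-e_j$. This orders the columns and the rows of \eqref{eq:tau}.

At an upward step, the new vector $f_{i,k}$ lies in $\cH_-$. Its distance to the span of the previous ones is therefore its distance to $W(\nu-e_i)$, which is $\|\gamma_{i,\nu}\|^{-1}$ by \eqref{eq:unit}.

Represent the row functionals by vectors in $W(\lambda^+)$. At a downward step, the distance of the new vector to the span of the previous ones is the norm of its functional on their common kernel. This is $\|\gamma_{j,\nu}\|$.

The row vectors span $W(\lambda^+)\ominus W(\lambda)=\{y-Z^*y:y\in\mathcal Y\}$. The orthogonal projection of this space onto $\mathcal Y$ has determinant of modulus $\tau_W^{1/2}$. Hence
\begin{equation}\label{eq:product}
|\tau(\lambda)|=\tau_W(\lambda,\rho)^{1/2}\prod_{\rm down}\|\gamma_{j,\nu}\|\Big/\prod_{\rm up}\|\gamma_{i,\nu}\| .
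\end{equation}
There are $|\lambda|$ steps, each with $|\nu|\le|\lambda|$. By Proposition \ref{prop:gamma},
\[
\log\|\gamma_{i,\nu}\|=\tfrac12E^\rho(\nu)-\tfrac12E^\rho(\nu-e_i)+o(|\lambda|)
\]
uniformly over them. The sum telescopes to the stated formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}
By Thomson's principle, $E^\rho(\lambda)$ is given by \eqref{eq:E} with flows that may also leave through the cut points. Hence $E^\rho\le E_A$ on $\Lambda\otimes\R$. As $\rho\to\infty$, the resistances of the right legs tend to infinity, so the currents through them tend to zero and $E^\rho\to E_A$. The upper bound follows from Proposition \ref{prop:factor} and $\tau_W\le1$.

For the equality, take a sequence of times as in the theorem, indexed by $n=|\lambda|$. We may pass to subsequences freely. Assume $A_d=\diag(\beta_k)$. Let $B_n$ be bounded conjugates of $A_\lambda$. Since the $\beta_k$ are distinct, a further bounded conjugation makes their leading coefficients equal to $A_d$. There are frames $U_n$ for $\lambda$, invertible at infinity, with $A(z)U_n(z)=U_n(qz)B_n(z)$.

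Lemma \ref{lem:split}(b) gives diagonalising matrices $\Phi$ for $A$ and $\Phi_n$ for $B_n$ on a common disc $|z|\ge\rho_0$. We take $\rho_0>2|a_m|$ and beyond all vertices. Then
\[
U_n=\Phi\,\diag(u_{n,1},\dots,u_{n,N})\,\Phi_n^{-1},
\]
with $u_{n,a}$ holomorphic and nowhere zero on this disc. Indeed, a nonzero entry $(a,b)$ of $\Phi^{-1}U_n\Phi_n$ intertwines two scalar equations, and averaging logarithms over a circle forces $|\beta_a|=|\beta_b|$.

Put $\rho_1=2\rho_0$, and scale $U_n$ to have maximum norm one on $|z|=\rho_1$. We claim that, along a subsequence,
\begin{equation}\label{eq:inverse}
\|U_n(z)^{-1}\|\le e^{Cn}\qquad(|z|=\rho_1).
\end{equation}
With $\pi_n$ as in Lemma \ref{lem:edges}, the matrix $\pi_nU_n$ is entire. So $|u_{n,a}|\le e^{Cn}$ on $|z|=\rho_0$, and hence on the whole disc around infinity. Apply Harnack's inequality to $Cn-\log|u_{n,a}|$. Along a subsequence, each $n^{-1}\log|u_{n,a}|$ either stays bounded or tends to $-\infty$, uniformly on $|z|\ge\rho_1$. By the normalisation, the first alternative holds for some index $b$.

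Suppose the second holds for an index $a$. Apply Section \ref{sec:potential}, with radius $\rho_1$, to the $b$-th column of $U_n$. On the $a$-th right leg, $|F_e^n(p)|\le e^{C|p|+C}\max_{|z|=\rho_1}|u_{n,a}|$, so $V_e\equiv-\infty$. On the $b$-th right leg, $|F^n_e(0)|=|u_{n,b}(\infty)|$, so $V_e$ is finite. This contradicts Lemma \ref{lem:vertex}, and \eqref{eq:inverse} follows.

Now take $\rho>\rho_1$. For a polynomial vector $f$ we have $f+Zf=U_n\Pi_+(U_n^{-1}f)$, and the right-hand side can be computed on $|z|=\rho_1$. The norm of an element of $\cH_-$ decreases with the radius. So $Z$ maps each unit vector $(z/\rho)^je_a$ to a vector of norm at most $e^{Cn}(\rho_1/\rho)^j$. Hadamard's inequality gives
\[
-\log\tau_W(\lambda,\rho)\le N\sum_{j\ge0}\log\big(1+e^{2Cn}(\rho_1/\rho)^{2j}\big)\le\frac{2NC^2n^2}{\log(\rho/\rho_1)}+O(n).
\]
Here $C$ does not depend on $\rho$. Insert this in Proposition \ref{prop:factor}, and let $n\to\infty$ and then $\rho\to\infty$. \qed

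\section{An invariant measure}\label{sec:measure}

Let $\cM$ be the set of conjugacy classes of admissible matrices whose coefficients have no common proper invariant subspace. It is a complex manifold of dimension $N^2d+1$. The following auxiliary result shows that the conditions of Theorem \ref{thm:point} are typically met. Its proof estimates volumes at rational rotations and passes to the limit, an idea used by Last \cite{La} for the almost Mathieu operator.

\begin{proposition}\label{prop:measure}
There is a measure $\sigma$ on $\cM$, with the same null sets as Lebesgue measure, such that
\begin{enumerate}[label={\rm(\alph*)}]
\item each map $A\mapsto A_\lambda$ is an almost everywhere defined bijection that preserves $\sigma$;
\item $\sigma\{|c(A)|\le C_0\}<\infty$ for every $C_0$;
\item $\Gamma(A)$ is trivalent for almost every $A$.
\end{enumerate}
\end{proposition}

\subsection{The Sklyanin bracket}
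For Laurent polynomial matrices, let $\langle X,Y\rangle$ be the constant term of $\tr XY$, and let $X_+$ be the part of $X$ with strictly positive powers. For a local holomorphic function $F$ of $A$, choose $\nabla F$ with $dF(\delta A)=\langle\nabla F,\delta A\rangle$. Put
\begin{align}
X_F&=(A\nabla F)_+A-A(\nabla F\,A)_+,\nonumber\\
\{F,F'\}&=dF'(X_F)=\langle(A\nabla F)_+,A\nabla F'\rangle-\langle(\nabla F\,A)_+,\nabla F'A\rangle .\label{eq:bracket}
\end{align}
This is a form of the Sklyanin bracket, see \cite{STS}. The field $X_F$ does not depend on the choice of $\nabla F$, and contains only the powers $z,\dots,z^d$.

If $F$ is conjugation invariant, then $A\nabla F$ and $\nabla F\,A$ have the same constant term. It follows that the bracket is skew on invariant functions, so it defines a bivector on $\cM$. It also follows that $X_F$ moves $A_d$ by conjugation. In addition, $X_F$ fixes $A_0$ and $\det A$. So the bivector is tangent to the fibres of the map
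\[
A\longmapsto(a,\alpha,\beta)\in\mathbb T=\Big\{\prod\alpha_k=(-1)^m\prod\beta_k\prod a_i\Big\}\subset(\C^*)^{m+2N}.
\]

This map is a submersion almost everywhere. To see this, take $A=A_d(z-X_1)\cdots(z-X_d)$, with arbitrary spectra of the factors. Conjugating $X_1$ varies the spectrum of $A_0$ freely, subject to its determinant, as soon as only scalars commute with both $X_1$ and $X_2\cdots X_dA_d$.

We discard the critical points and call the fibres \emph{leaves}. Their dimension is $2g=(N-1)(m-2)$. Here $g$ is the number of points in the set $\Delta^\circ$ of interior lattice points of the triangle.

\subsection{Volumes at a root of unity}
Fix a primitive $\ell$-th root of unity $\zeta$. On a leaf, the boundary coefficients in \eqref{eq:chi} are constant. Let $H=(H_\mu)_{\mu\in\Delta^\circ}\in\C^g$, and let $\Sigma_H$ be the curve $\chi=0$ in the total space of $\mathcal O(d)$ over $\mathbb P^1$. Its \emph{amoeba} will mean the image of $\Sigma_H\cap(\C^*)^2$ under $(u,v)\mapsto\ell^{-1}(\log|u|,\log|v|)$.

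\begin{lemma}\label{lem:volume}
On almost every leaf, the bracket is nondegenerate almost everywhere. Its Liouville measure $\sigma_0$ satisfies, for every open $\mathcal B\subset\C^g$,
\[
\sigma_0\{H\in\mathcal B\}\le C\Leb\mathcal Z(\mathcal B).
\]
Here $\mathcal Z(\mathcal B)\subset(\R^2)^g$ is the set of $g$-tuples that lie in the amoeba of a single $\Sigma_H$ with $H\in\mathcal B$. The constant $C$ depends only on $g$.
\end{lemma}

\begin{proof}
\emph{Step 1: the generic curve is smooth.} It suffices to give one example. Take
\[
A=A_d\prod_{j=1}^d(z-b_j-\varepsilon X_j),
\]
with $b_j$ of distinct nonzero moduli and $\varepsilon$ small. Away from the points $\zeta^kb_j$, the matrix $M$ is close to a multiple of $A_d^\ell$ and has simple spectrum. Near $b_j$ put $z=b_j+\varepsilon y$. After rescaling $v$, the curve becomes $\det\big(v-(A_d^\ell+O(\varepsilon))(y-X_j)\big)=0$. For large $y$ its roots are simple. For bounded $y$ it is a small perturbation of the curve with $\varepsilon=0$. That curve is smooth for generic $X_j$ by Sard's theorem, since matrices of corank at least two have codimension four.

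So on almost every leaf we may restrict to those $A$ for which $\Sigma=\Sigma_H$ is smooth.

\emph{Step 2: a fibre of $H$ embeds in $\Jac\Sigma$.} The curve $\widetilde\Sigma$ given by $\chi(z^\ell,v)=0$ is a smooth cyclic cover of $\Sigma$. Its group is generated by $\iota(z,v)=(\zeta z,v)$. This fixes the points over $0$ and $\infty$, and the group acts freely elsewhere. The eigenvectors of $M$ form a line bundle $\mathcal L_A$ on $\widetilde\Sigma$, of fixed degree, with $H^0(\mathcal L_A^{-1})=(\C^N)^*$ \cite{Be}.

The matrix $A$ gives a meromorphic map $\mathcal L_A\to\iota^*\mathcal L_A$, whose $\ell$-fold composite is $v$. It has simple zeros at the points $(a_i,0)$, poles of order $d$ over $\infty$, and no other zeros or poles. Its leading coefficients at the fixed points are the $\alpha_k$ and $\beta_k$.

Hence, for $A$ and $A'$ in the same fibre, the action of the cyclic group lifts to $\mathcal L_{A'}\otimes\mathcal L_A^{-1}$, trivially at the fixed points. This bundle descends to a point of $\Jac\Sigma$. If $A'$ and $A''$ give the same point, an isomorphism $\mathcal L_{A'}\cong\mathcal L_{A''}$ intertwines them. It is induced by a constant matrix, so $A'$ and $A''$ are conjugate.

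\emph{Step 3: the flows.} Define polynomials $Q_j$ by
\[
\frac{\chi(u,v')-\chi(u,v)}{v'-v}=\sum_j(v')^jQ_j(u,v),
\]
and put $f_\mu=u^{-\mu_1}vQ_{\mu_2}(u,v)$. We have $\delta\chi=-\tr(\adj(v-M)\,\delta M)$ and $\adj(v-M)=\sum_jv^jQ_j(u,M)$. By cyclicity of the trace, the $\ell$ factors of $M$ contribute equally to $\delta H_\mu$. Therefore
\[
\nabla H_\mu=-\ell f_\mu(u,M)A^{-1}.
\]
The field $X_\mu$ of $H_\mu$ is thus $\dot A=Y(\zeta z)A-AY(z)$, with $Y=-\ell f_\mu(u,M)_+$. It gives $\dot M=[Y,M]$, and so preserves $H$. Since $Y$ is holomorphic for $z\ne\infty$ and $Y+\ell f_\mu(u,M)$ is holomorphic for $z\ne0$, the bundle $\mathcal L_A$ moves with velocity $\pm\ell[f_\mu]$, as in \cite{Gr}. Here $[f_\mu]\in H^1(\Sigma,\mathcal O)\subset H^1(\widetilde\Sigma,\mathcal O)$ is the \v Cech class.

The forms $\omega_\mu=u^{\mu_1}v^{\mu_2}\,du/(uv\,\partial_v\chi)$, $\mu\in\Delta^\circ$, are a basis of holomorphic differentials on $\Sigma$. By Lagrange interpolation, the sum of $f_\mu\omega_{\mu'}$ over the sheets is $\delta_{\mu_2\mu_2'}u^{\mu_1'-\mu_1}du/u$. So the $[f_\mu]$ form the Serre dual basis.

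In particular, the $g$ fields $X_\mu$ are independent and tangent to the fibres of $H$. On a leaf of dimension $2g$, this makes the bracket nondegenerate. The Liouville form is $\bigwedge dH_\mu$ times the form on the fibres dual to $\bigwedge X_\mu$.

\emph{Step 4: the volume.} By Steps 2 and 3 and Jacobi inversion,
\[
\sigma_0\{H\in\mathcal B\}\le C\ell^{-2g}\int_{\mathcal B}\int_{\Sigma_H^g}\big|\det\omega_\mu(u_k,v_k)\big|^2\,\Big|\bigwedge dH_\mu\Big|^2 .
\]
Differentiating $\chi(u_k,v_k)=0$ gives $d\log u_k\wedge d\log v_k=\sum_\mu dH_\mu\wedge\omega_\mu(u_k,v_k)$. So the integrand is the pull-back of Haar measure on $(\C^*)^{2g}$. Where it is nonzero, the $g$ points determine $H$ by linear equations. Integrating out their arguments and rescaling the logarithms by $\ell$ cancels the factor $\ell^{-2g}$, and gives the bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:measure}}
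Let $\sigma$ be the integral of the measures $\sigma_0$ against Haar measure on $\mathbb T$.

(a) We decompose Schlesinger transformations into refactorisations, as in \cite{Bo}. The vectors $(\sr_i,a_i\sr_i,\dots,a_i^{d-1}\sr_i)$ form an eigenbasis of the companion matrix of $A$. Hence $A_d$, the $a_i$ and the lines $\C\sr_i$ are local coordinates on $\mathcal A$. In particular, for a set $I$ of $N$ indices, the $\sr_i$ with $i\in I$ are independent almost everywhere.

Define $X$ by $X\sr_i=a_i\sr_i$ for $i\in I$, and put $D(z)=z-X$. Then $A=BD$ with $B$ polynomial, and $D^{-1}$ is a frame for $\sum_{i\in I}e_i$. It gives the elementary step
\[
B(z)D(z)\longmapsto D(qz)B(z).
\]
Factorising on the left inverts this step almost everywhere. Frames multiply under composition. Since $m>N$, every $\lambda\in\Lambda$ is obtained from equally many elementary steps and inverse steps. The product of their frames then satisfies (iii), so $A_\lambda$ exists almost everywhere.

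For a function of the product $BD$, the gradients in $B$ and $D$ are $D\nabla F$ and $\nabla F\,B$. When the brackets \eqref{eq:bracket} in $B$ and in $D$ are added, the two terms containing $(D\nabla F\,B)_+$ cancel. What remains is the bracket in $BD$. The same holds for $D(qz)B(z)$, because $z\mapsto qz$ preserves the bracket. So an elementary step preserves the bivector on $\cM$. It acts on $\mathbb T$ by a translation, and hence preserves $\sigma$.

(b) Fix roots of unity $\zeta\to q$, and a leaf on which Lemma \ref{lem:volume} holds for all of them. Let $\mathcal S$ be a compact subset of $\{|c|\le C_0\}$, and let $0<\varepsilon<1$. Let $\mathcal B_\ell$ be the set of $H$ for which $c^\ell$ is at distance less than $\varepsilon$ from $\mathcal S$. Lemmas \ref{lem:tropical} and \ref{lem:volume} and Fatou's lemma give
\[
\sigma_0\{c(A)\in\mathcal S\}\le C\liminf_\ell\Leb\mathcal Z(\mathcal B_\ell).
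\]

We first cut off the amoebas. There is a box $\mathcal Q\subset\R^2$, depending only on $C_0$, with the following property. At an amoeba point $x\notin\mathcal Q$, all terms of $\chi$ off some side of $\Delta$ are smaller than a corner term of that side by a factor $e^{-\delta\ell|x|}$. The sum of the terms on that side is the corner term times a product $\prod_b(1-w/w_b)$. Here $w$ is a monomial in $(u,v)$, and the $w_b$ are constant on the leaf. One factor must be exponentially small, so $x$ is within $Ce^{-\delta'\ell|x|}$ of one of finitely many fixed lines. Hence the union of all these amoebas, outside $\mathcal Q$, has area tending to zero.

At any amoeba point, the two largest terms of $\chi$ have bounded ratio. So limits of amoeba points lie on the corner locus of $\max_\mu(c_\mu+\mu\cdot x)$, where $c$ is the limit of the $c^\ell$. Letting $\ell\to\infty$ and then $\varepsilon\to0$, we obtain
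\begin{equation}\label{eq:volume}
\sigma_0\{c(A)\in\mathcal S\}\le C\Leb\big\{\text{tuples in }\mathcal Q^g\text{ lying on the corner locus of a single }c\in\mathcal S\big\}.
\end{equation}
The right-hand side is at most $C(\Leb\mathcal Q)^g$. By \eqref{eq:boundary}, only a compact part of $\mathbb T$ contributes. This proves (b).

(c) If a vertex of $\Gamma(A)$ is not trivalent, then $c$ is affine on four points of $\Delta$. So $c$ satisfies one of finitely many nontrivial linear relations, each involving at least three entries. If the relation involves only boundary entries, then by \eqref{eq:boundary} it holds on a null set of leaves. Otherwise it confines $c$, on each leaf, to an affine space of dimension $g-1$. For $\mathcal S$ in this space, the tuples in \eqref{eq:volume} lie in a semialgebraic set of dimension at most $(g-1)+g<2g$. This set is null. \qed

\section{Distribution of zeros and $q$-Painlev\'e VI}\label{sec:proofs}

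\subsection{Proof of Theorem \ref{thm:L1}}
We begin with continuity. Refine the subdivision dual to $\Gamma(A)$ to a triangulation that uses all points of $\Delta$. For a given triangulation, the vectors $c$ whose piecewise linear interpolation is concave form a closed cone. Finitely many such cones contain all $c(A)$.

On each cone, the edges of the dual graph have non-negative lengths, linear in $c$. Contracting the edges of length zero and merging parallel edges recovers the network of $\Gamma(A)$. So the minimum in \eqref{eq:E} can be computed on this fixed graph, over the compact set of flows with $|J_e|\le|\lambda|$. It is therefore continuous in $c$. By Lemma \ref{lem:tropical} and (A), $E_A$ is continuous in $A$.

Let $\mathcal U$ be a small ball with compact closure in $\mathcal A$. The functions $\Theta_n=n^{-2}\log|\tau(\lambda^{(n)})|$ are plurisubharmonic on it, and we claim that they are uniformly bounded above. For $f\in W(\nu)$ of norm one, $A^{[\nu_i]}f$ is holomorphic on a fixed annulus around $\cC_i$. It is at most $e^{C(1+|\nu|)}$ on the boundary of that annulus, uniformly on $\mathcal U$. So \eqref{eq:gamma} gives $\|\gamma_{i,\nu}\|\le e^{C(1+|\nu|)}$. The same bound for the dual system and Lemma \ref{lem:dual} control $\|\gamma_{i,\nu}\|^{-1}$. The claim follows from \eqref{eq:product}.

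Next we prove convergence in measure. Choose $C_0$ with $|c|\le C_0$ on $\mathcal U$. By Proposition \ref{prop:measure}, the set $\cM_0=\{|c|\le C_0\}$ is invariant and has finite measure. For every compact $\mathcal K\subset\cM_0$ and every $\lambda'\in\Lambda$,
\[
\sigma\{A\in\cM_0:A_{\lambda'}\notin\mathcal K\}=\sigma(\cM_0\setminus\mathcal K).
\]
Lebesgue measure on $\mathcal U$ pushes forward to a finite measure that is absolutely continuous with respect to $\sigma$. So, given $\varepsilon>0$, we can choose $\mathcal K$ such that the sets $\mathcal U_n=\{A\in\mathcal U:A_{\lambda^{(n)}}\in\mathcal K\}$ satisfy $\Leb(\mathcal U\setminus\mathcal U_n)<\varepsilon$ for all $n$. By Theorem \ref{thm:point} and Proposition \ref{prop:measure}(c),
\[
1_{\mathcal U_n}(A)\,\big|\Theta_n(A)+\tfrac12E_A(\lambda)\big|\to0\qquad\text{for almost every }A\in\mathcal U .
\]
Hence $\Theta_n\to-\frac12E_A(\lambda)$ in measure.

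Finally we use \cite[Theorem 4.1.9]{Ho}. A sequence of subharmonic functions on a domain, uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. If the limit is continuous, the upper bound by the limit plus $o(1)$ is locally uniform. Applied to subsequences of $\Theta_n$, this gives both assertions. \qed

\subsection{Proof of Theorem \ref{thm:zeros}}
By Proposition \ref{prop:measure}(a), $\tau(\lambda^{(n)})$ is nonzero almost everywhere. The Poincar\'e-Lelong formula gives $[\tau=0]=\frac i\pi\partial\bar\partial\log|\tau|$. The result follows by differentiating the limit in Theorem \ref{thm:L1}. \qed

\subsection{Proof of Theorem \ref{thm:PVI}}
Every admissible matrix with $N=d=2$ is brought to the normalisation of $q\Psix$ by a conjugation and rescalings of $z$ and $A$. These operations change $\log|\tau(n\lambda)|+\frac12E_A(n\lambda)$ by $O(n)$ only. So the convergence follows from Theorem \ref{thm:L1}, and it remains to compute $E_A(\lambda)$.

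The only interior point of $\Delta$ is $(1,1)$, and $c_{(1,1)}=G$ by \eqref{eq:c}. With $L^2(s)=\sum_i\max\{s,s_i\}$, formulas \eqref{eq:c} and \eqref{eq:boundary} give
\[
R_A=\max\big\{2h,\ h+\log|\alpha_1|,\ h+G+s,\ h+\log|\beta_1|+2s,\ L^2(s)\big\}.
\]
On the stated region, the bounded edges form the boundary of the face
\[
\log|\alpha_1|-G<s<G-\log|\beta_1|,\qquad L^2(s)-G-s<h<G+s .
\]
Its upper and lower sides have integer slopes. Its vertical sides have lengths $\log|\alpha_1/\alpha_2|$ and $\log|\beta_1/\beta_2|$. So the network is a single cycle, of total resistance $r=4G-2\log|t|$.

The four points $x_i$ lie on the lower side, and $\sum_is_i=2\log|t|$. Therefore
\[
h_i=L^2(s_i)-G-s_i=s_i+\log|t|-G+\tfrac12\sum_j|s_i-s_j| .
\]
The effective resistance between $x_i$ and $x_j$ is $r_{ij}=|s_i-s_j|-(s_i-s_j)^2/r$, and the minimum in \eqref{eq:E} equals $-\frac12\sum_{i,j}\lambda_i\lambda_jr_{ij}$. Using $\lambda_i=\pm1$ and $\sum_i\lambda_is_i=-2\log|t|$, we find
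\[
E_A(\lambda)=-4G+6\log|t|-\frac{4(\log|t|)^2}{r}+2\sum_{\lambda_i=-1,\ \lambda_j=1}|s_i-s_j| .
\]
Multiplying by $-\frac12$ gives \eqref{eq:PVI}. \qed

\section{Conclusion}
For $q$ on the unit circle and not a root of unity, the growth of the tau function and the distribution of its zeros are governed by a finite electrical network, which is read off from the Lyapunov exponents. We close with some questions that are not settled here.

\begin{itemize}[leftmargin=*]
\item We have no rate for the error $o(|\lambda|^2)$. For Diophantine $q$ one may expect a linear term and a quasi-periodic factor. This would allow a rigorous comparison with the series of \cite{JNS} and the determinant of \cite{DR}.
\item Theorem \ref{thm:L1} averages over the parameters as well as the initial values. A version on each fixed leaf would be of interest, especially when moduli coincide, as they do for quantum curves \cite{BGT}.
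\item Lemma \ref{lem:vertex} makes no use of the shape of $\Delta$. This suggests an analogue of Theorem \ref{thm:point} for irregular systems, and for Aztec diamonds with complex periodic weights in an irrational magnetic field.
\end{itemize}

\begin{thebibliography}{GJYZ}
\bibitem[AB]{AB} D. Arinkin and A. Borodin, \emph{$\tau$-function of discrete isomonodromy transformations and probability}, Compos. Math. 145 (2009), 747--772.
\bibitem[Av]{Av} A. Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. 215 (2015), 1--54.
\bibitem[AJS]{AJS} A. Avila, S. Jitomirskaya and C. Sadel, \emph{Complex one-frequency cocycles}, J. Eur. Math. Soc. 16 (2014), 1915--1935.
\bibitem[BP]{BP} G. Barles and B. Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988), 1133--1148.
\bibitem[Be]{Be} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. 164 (1990), 211--235.
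\bibitem[BB]{BB} T. Berggren and A. Borodin, \emph{Crystallization of the Aztec diamond}, arXiv:2410.04187.
\bibitem[BGT]{BGT} G. Bonelli, A. Grassi and A. Tanzini, \emph{Quantum curves and $q$-deformed Painlev\'e equations}, Lett. Math. Phys. 109 (2019), 1961--2001.
\bibitem[Bo]{Bo} A. Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. 160 (2004), 1141--1182.
\bibitem[CGL]{CGL} M. Cafasso, P. Gavrylenko and O. Lisovyy, \emph{Tau functions as Widom constants}, Comm. Math. Phys. 365 (2019), 741--772.
\bibitem[DR]{DR} H. Desiraju and P. Roffelsen, \emph{A Tau function for $q$-Painlev\'e VI as a Fredholm determinant}, arXiv:2608.03345.
\bibitem[DV]{DV} L. Di Vizio, \emph{Local analytic classification of $q$-difference equations with $|q|=1$}, J. Noncommut. Geom. 3 (2009), 125--149.
\bibitem[DL]{DL} K. A. Driver and D. S. Lubinsky, \emph{Convergence of Pad\'e approximants for a $q$-hypergeometric series (Wynn's power series I)}, Aequationes Math. 42 (1991), 85--106.
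\bibitem[Fu]{Fu} A. Furman, \emph{On the multiplicative ergodic theorem for uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 797--815.
\bibitem[Ga]{Ga} P. Gavrylenko, \emph{Riemann-Hilbert problems, Fredholm determinants, explicit combinatorial expansions, and connection formulas for the general $q$-Painlev\'e III$_3$ tau functions}, preprint, 2025.
\bibitem[GJYZ]{GJYZ} L. Ge, S. Jitomirskaya, J. You and Q. Zhou, \emph{Multiplicative Jensen's formula and quantitative global theory of one-frequency Schr\"odinger operators}, arXiv:2306.16387.
\bibitem[Gr]{Gr} P. A. Griffiths, \emph{Linearizing flows and a cohomological interpretation of Lax equations}, Amer. J. Math. 107 (1985), 1445--1484.
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem[JNS]{JNS} M. Jimbo, H. Nagoya and H. Sakai, \emph{CFT approach to the $q$-Painlev\'e VI equation}, J. Integrable Syst. 2 (2017), xyx009.
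\bibitem[JS]{JS} M. Jimbo and H. Sakai, \emph{A $q$-analog of the sixth Painlev\'e equation}, Lett. Math. Phys. 38 (1996), 145--154.
\bibitem[La]{La} Y. Last, \emph{Zero measure spectrum for the almost Mathieu operator}, Comm. Math. Phys. 164 (1994), 421--432.
\bibitem[Ma]{Ma} T. Mano, \emph{Asymptotic behaviour around a boundary point of the $q$-Painlev\'e VI equation and its connection problem}, Nonlinearity 23 (2010), 1585--1608.
\bibitem[Ro]{Ro} P. Roffelsen, \emph{On $q$-Painlev\'e VI and the geometry of Segre surfaces}, Nonlinearity 37 (2024).
\bibitem[Sa]{Sa} H. Sakai, \emph{A $q$-analog of the Garnier system}, Funkcial. Ekvac. 48 (2005), 273--297.
\bibitem[SW]{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem[STS]{STS} M. A. Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. RIMS 21 (1985), 1237--1260.
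\end{thebibliography}
\end{document}
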